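\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,times}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\BLT}{\texttt{BLT}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Optimal Correlated Noise\\ for Streaming Differential Privacy with Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Differentially private (DP) training releases the running total of a stream of minibatch gradients. Two techniques reduce the noise this requires: correlating the noise across steps, and sampling the batches at random. Each is well understood alone. The best practical algorithms use both and are tuned numerically. The error achievable by the combination has not been known, even up to constant factors.

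We determine this error, including its leading constants. For $n$ steps, $k$ epochs, fixed $\eps$ and $\delta\to0$, the optimal mean squared error per coordinate is
\[
(1+o(1))\left(\frac{2k^2\log(1/\delta)}{\eps^2}+\frac{\log(1/\delta)\log\log n}{\pi^2}+\frac{\log n}{2\pi^2}\right),
\]
uniformly over $1\le k\le n$. The first term is the cost of releasing only the final sum. Thus sampling makes the cost of continual release additive and independent of $\eps$.

Poisson sampling with an explicit Toeplitz mechanism comes within a factor $1+O(\eta)$ of this bound using $O(\eta^{-1}\log n)$ memory buffers, even for adaptively chosen gradients. The lower bound holds for every mechanism acting on the batch sums, linear or not, already in logarithmic dimension. It covers a class of sampling schemes that includes Poisson sampling, balls-in-bins and shuffling.
\end{abstract}

\section{Introduction}\label{sec:intro}

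In \emph{continual counting} \cite{DNPR10,CSS11} we must privately release every partial sum of a stream. Stochastic gradient descent is an instance of this task, since its iterates are partial sums of gradients. For this reason, algorithms for continual counting have become algorithms for private learning \cite{KMS21,PUC25}.

These algorithms add correlated noise. Let the rows of $x\in\R^{n\times m}$ be the stream and let $A$ be the $n\times n$ lower triangular matrix of ones. A factorization $A=BC$ defines the \emph{matrix mechanism}
\begin{equation}\label{eq:mm}
\mech(x)=B(Cx+z)=Ax+Bz,
\end{equation}
where $z$ has independent standard Gaussian entries. (We absorb the noise scale into $C$.) Suppose each person affects one step, and that step is known to the adversary. Then the best factorization has squared error about $2\eps^{-2}\log(1/\delta)\cdot\pi^{-2}\log^2n$ \cite{FHU23}. Dvijotham, McMahan, Pillutla, Steinke and Thakurta \cite{DMPST24} attain this with $O(\log^2n)$ memory buffers. They use \emph{Buffered Linear Toeplitz} (\BLT) matrices, which are lower triangular Toeplitz matrices with rational generating functions.

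In centralized training, however, the algorithm chooses when each example is used, and it can keep this choice secret. The resulting \emph{privacy amplification} is the basis of DP-SGD \cite{ACG16}, and the best current methods combine it with correlated noise \cite{CGM23,CGHST25,DG26}. We ask how small the error can be when the sampling and the noise are both chosen optimally.

\paragraph{Sampling:} There are $N$ examples and $n$ steps. A sampling scheme draws secret batches $\mathcal B_0,\dots,\mathcal B_{n-1}$. Each example lies in each batch with probability $p=k/n$, where $k\in[1,n]$ is the number of epochs. In \emph{Poisson sampling} all these events are independent. At step $t$, example $i$ has a gradient $g_{t,i}\in\R^m$ with $\|g_{t,i}\|_2\le1$, which may depend on the earlier outputs. The mechanism receives the batch sum $x_t=\sum_{i\in\mathcal B_t}g_{t,i}$.

\paragraph{Mechanism privacy:} We use the standard zero-out adjacency: two datasets are adjacent if one is obtained from the other by replacing all gradients of one example by zero. We require that their output distributions $P,Q$, taken over both the sampling and the mechanism, satisfy $P(E)\le e^\eps Q(E)+\delta$ for all events $E$.

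\paragraph{Mechanism utility:} We measure the largest mean squared error of a partial sum, per coordinate:
\begin{equation}\label{eq:err}
\Err(\mech)\coloneqq\sup_x\max_t\ \frac1m\,\E\,\|\mech(x)_t-(Ax)_t\|_2^2 .
\end{equation}
For a matrix mechanism this is the largest squared row norm of $B$, so it is the square of the error measure of \cite{DMPST24}.

\subsection{Our Contributions}

Write $\Lambda=\log(1/\delta)$ and
\begin{equation}\label{eq:Phi}
\Phi(\Lambda)\coloneqq\frac{2k^2\Lambda}{\eps^2}+\frac{\Lambda\log\log n}{\pi^2}+\frac{\log n}{2\pi^2}.
\end{equation}

\begin{thm}[Main Result -- Informal version of Theorems \ref{thm:upper} and \ref{thm:lower}]\label{thm:main}
Fix $\eps>0$. Let $n\to\infty$, let $\delta\to0$ at any rate, and let $k\in[1,n]$ vary arbitrarily.
\begin{itemize}
\item \textbf{Achievability:} There is a \BLT\ mechanism that is $(\eps,\delta)$-DP under Poisson sampling and has $\Err\le(1+o(1))\Phi(\Lambda)$.
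\item \textbf{Optimality:} Every mechanism that is $(\eps,\delta)$-DP under some admissible sampling scheme (Definition \ref{def:adm}) has $\Err\ge(1-o(1))\Phi(\Lambda)$, provided $m=\omega(\log(n/\delta))$ and $N\ge\mathrm{poly}(n,m,\Lambda)$.
\item \textbf{Efficiency:} For every fixed $\eta>0$, error $(1+\eta)\Phi(\Lambda)$ is attained with $O(\eta^{-1}\log n)$ buffers, and as many vector operations per step.
\end{itemize}
\end{thm}

Three regimes illustrate the formula.

\paragraph{One epoch, polynomially small $\delta$:} For $k=1$ and $\delta=n^{-\Theta(1)}$, the optimal error is $\Theta(\log n\log\log n)$. Without sampling it is $\Theta(\log^3n)$ \cite{HL26}. The best amplified bound that we know of is $O(\log^2n\log\log n)$, for shuffled non-adaptive inputs \cite{CGST24}.

\paragraph{A few epochs:} For the same $\delta$ and $k=\omega(\sqrt{\log\log n})$, the optimal error is $(1+o(1))\,2k^2\Lambda/\eps^2$. This is the variance of the Gaussian mechanism for a single sum of sensitivity $k$, so the other $n-1$ partial sums are asymptotically free. DP-SGD needs about $\sqrt n$ epochs, up to logarithmic factors, to reach this order of error.

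\paragraph{Moderate $\delta$:} For $k=O(1)$ and $\Lambda=o(\log n/\log\log n)$, the optimal root mean squared error is $(1+o(1))\sqrt{\log n}/(\pi\sqrt2)$. To leading order it depends on neither privacy parameter.

\paragraph{Scope:} The privacy guarantee holds for all parameter values, but optimality is asymptotic. We have not optimized the lower-order terms, which are large. The lower bound allows mechanisms that are biased, nonlinear, non-Gaussian and offline. As in continual counting, it assumes that they see the batch sums and not the individual gradients.

\subsection{Our Algorithms \& Techniques}

Both bounds come from one budget, which we first derive heuristically. Consider an adversary who looks for an example at time resolution $ne^{-u}$. There are $e^u$ places to look, so a false alarm rate of $\delta$ requires a threshold of $\sqrt{2(\Lambda+u)}$ standard deviations. The true location crosses this threshold with probability well above $\delta$ once its signal exceeds $\sqrt{2(\Lambda+u)}-\sqrt{2\Lambda}$ standard deviations. Hence the squared signal-to-noise ratio revealed down to this resolution can be at most
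\[
\Psi(u)=2\big(\sqrt{\Lambda+u}-\sqrt\Lambda\big)^2 .
\]
Spending this budget at rate $\Psi'(u)$ costs error $\pi^{-2}\dd u/\Psi'(u)$. Since $1/\Psi'(u)\approx\Lambda/u+1/2$, integrating over $1\le u\le\log n$ gives the last two terms of \eqref{eq:Phi}.

\paragraph{Privacy by revealing one scale at a time (\S\ref{sec:upper}):} We choose $C$ so that $C^TC$ is bounded by a sum of exponential kernels, weighted according to $\Psi$. The likelihood ratio is a mixture over $2^n$ participation patterns. We reveal the scales continuously, from coarse to fine, which turns the likelihood ratio into a continuous martingale. Its quadratic variation depends only on the posterior probabilities of participation. A barrier argument shows that these stay spread out.

\paragraph{A matching family of attacks (\S\ref{sec:lower}):} We reduce an arbitrary mechanism to additive noise. We then give the target a random gradient direction, so that the tails of our test statistics do not depend on the noise distribution. Each resolution yields a scan test, and each test forces a weighted sum of noise energies to be large. A positive combination of these constraints recovers the same integral with the same constant.

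\section{Background}

We write $[n]=\{0,\dots,n-1\}$. Let $S_i=\{t:i\in\mathcal B_t\}$ be the set of steps that use example $i$.

\begin{defn}[Admissible sampling]\label{def:adm}
A sampling scheme is \emph{admissible} if, for all $i$, $t$ and $s>0$,
\[
\Prb[t\in S_i]=p,\qquad \E|S_i|^2\le2k^2,\qquad \Prb\big[\,\big||\mathcal B_t|-pN\big|\ge s\sqrt N\,\big]\le2e^{-2s^2}.
\]
\end{defn}

The third condition holds if the batch size is fixed or if the $S_i$ are independent. So the definition covers Poisson sampling, independent uniform batches of fixed size, balls-in-bins, random allocation to $k$ steps, and shuffling into equal batches, either once or in every epoch. Some condition like the second is necessary. Drawing one batch and reusing it in all $n$ steps is $(0,p)$-DP with no noise at all.

\subsection{Prior Work on Correlated Noise with and without Sampling}

Without sampling, the order of the optimal error is now known for arbitrary mechanisms \cite{BDL26,HL26}. Those lower bounds let the adversary choose the step at which the inputs differ, so they do not apply here. For $k$ epochs in a fixed order, the best matrix mechanisms have average squared error of order $(k^2+k\log^2n)\Lambda/\eps^2$ \cite{KMUL25}.

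The closest work is that of Choquette-Choo, Ganesh, Steinke and Thakurta \cite{CGST24}. They show that shuffling reduces the noise of the non-adaptive binary tree mechanism, which gives $\Err=O(\eps^{-2}\Lambda\log\Lambda\cdot\log n)$ for $k=1$. Their \emph{conditional composition} method bounds posterior participation probabilities with high probability. Lemma \ref{lem:qv} is a continuous version of this idea, and Lemma \ref{lem:dominate} is a variant of their dimension reduction \cite[Lemma 4.5]{CGST24}.

Other work gives privacy accountants for a given matrix and a given sampling scheme \cite{CGM23,CGHST25,SK26,DG26}, and the matrix is then chosen numerically. Dong and Ganesh \cite{DG26} also observe that, as the noise tends to infinity, the privacy loss agrees to first order with that of full-batch training. This corresponds to the first term of \eqref{eq:Phi}. We are not aware of an earlier lower bound for the sampled problem that grows with $n$ and holds for all mechanisms.

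\subsection{Other Related Work}

Our likelihood ratio is closely related to Gaussian multiplicative chaos \cite{Kah85}, which Shamov \cite{Sha16} described in terms of randomly shifted Gaussian measures. The limiting slope $\Psi'(\infty)=2$ is the critical parameter of that theory in one dimension. A similar threshold governs the detection of a path in a tree \cite{ACHZ08}, and barrier arguments are standard in the area \cite{Ber17}. Revealing a hidden variable through a Brownian channel is the idea of stochastic localization \cite{Eld13}. Our attacks are multiscale scan tests in the spirit of \cite{DS01}. The reduction to additive noise is a quantitative Hunt--Stein argument; see \cite{BDKT12} for a version without sampling.

\subsection{Tools and Notation}

We use the following standard facts.
\begin{itemize}
\item \textbf{Kahane's inequality} \cite{Kah85}. Let $(X_i),(Y_i)$ be centered Gaussian vectors with $\E X_iX_j\le\E Y_iY_j$ for all $i,j$. For weights $w_i\ge0$ and convex Lipschitz $\varphi$,
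\[\textstyle
\E\,\varphi\big(\sum_iw_ie^{X_i-\E X_i^2/2}\big)\le\E\,\varphi\big(\sum_iw_ie^{Y_i-\E Y_i^2/2}\big).
\]
\item \textbf{Gaussian maxima} \cite{AT07}. For centered Gaussian vectors, if $\E(X_i-X_j)^2\le\E(Y_i-Y_j)^2$ for all $i,j$, then $\E\max X_i\le\E\max Y_i$ (Sudakov--Fernique). If all $\E X_i^2\le v$, then $\E e^{\lambda\max X_i}\le e^{\lambda\E\max X_i+\lambda^2v/2}$.
\item \textbf{Martingale tails} \cite{RY99}. A continuous martingale that starts at $0$ and has quadratic variation at most $v$ reaches $1$ with probability at most $e^{-1/(2v)}$.
\end{itemize}

Throughout, $\eta\in(0,1/10]$ is an accuracy parameter. Constants in $O(\cdot)$ are absolute, and constants in $O_\eta(\cdot)$ depend only on $\eta$. Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, $\|\cdot\|_1$ is the entrywise $1$-norm, and $\one_S\in\{0,1\}^n$ is the indicator of $S$.

\begin{lem}[The budget function]\label{lem:psi}
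For $\Gamma\ge1$, let $\Psi(u)=2(\sqrt{\Gamma+u}-\sqrt\Gamma)^2$ and $\psi=\Psi'$. For $u>0$:
\begin{enumerate}
\item[(a)] $\psi$ is increasing, $\psi(u)\le\min\{2,u/\Gamma\}$, and $u\psi(u)\le2\Psi(u)$.
\item[(b)] $\Psi(u)/u^2$ is decreasing, and it is at least $1/(4\Gamma)$ when $u\le1$.
\item[(c)] $\frac12+\frac\Gamma u\le\frac1{\psi(u)}\le\frac12+\frac\Gamma u+\frac12\sqrt{\Gamma/u}$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $\psi(u)=2(1-\sqrt{\Gamma/(\Gamma+u)})$ is increasing and concave, with $\psi(0)=0$ and $\psi'(0)=1/\Gamma$. This gives (a). For (b), note that $\Psi(u)/u^2=2/(\sqrt{\Gamma+u}+\sqrt\Gamma)^2$. For (c), write $1/\psi(u)=(\Gamma+u+\sqrt{\Gamma(\Gamma+u)})/(2u)$ and use $\Gamma\le\sqrt{\Gamma(\Gamma+u)}\le\Gamma+\sqrt{\Gamma u}$.
\end{proof}

\section{A Near-Optimal \BLT\ for Poisson Sampling}\label{sec:upper}

In this section we prove the upper bound. We specify a kernel (\S\ref{sec:kernel}) and factor it to obtain a \BLT\ (\S\ref{sec:blt}). We then prove privacy (\S\ref{sec:reduce}, \S\ref{sec:barrier}) and bound the error (\S\ref{sec:error}).

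\subsection{Choosing the Kernel}\label{sec:kernel}

Let $n\ge3$, $\eps>0$ and $\delta\in(0,1)$. Put $R=16\eta e^{3+\eta}\sum_{j\ge1}j^3e^{-\eta^3j}$, which exceeds $1$. Let $\kappa_0>1$ be a sufficiently large constant depending only on $\eta$. Define
\begin{gather*}
\Lambda_0=\log(4e^\eps/\delta),\qquad \kappa=\max\{k/\eps,\kappa_0\},\qquad V=2(1+\eta)^3\kappa^2\Lambda_0,\\
\Gamma=\Lambda_0+\log(2R\kappa^2),\qquad T=\frac n{R\kappa^2},\qquad d=1+\big\lfloor\eta^{-1}\log\max\{T,1\}\big\rfloor .
\end{gather*}
Let $\Psi,\psi$ be as in Lemma \ref{lem:psi} with this $\Gamma$. Note that $3V\le8\kappa^2\Gamma$. We use $d+1$ levels, with time scales $\Theta_j$ and weights $a_j$:
\begin{align*}
\Theta_0&=\max\{n/\sqrt\kappa,1\}, & a_0&=n/(V\Theta_0),\\
\Theta_j&=\max\{T,1\}\,e^{-\eta(j-1)}, & a_j&=\min\{T,1\}(1-\eta)^2\big(\Psi(\eta j)-\Psi(\eta j-\eta)\big)\qquad(1\le j\le d).
\end{align*}
Level $0$ accounts for the first term of \eqref{eq:Phi}, and the other levels spend the budget $\Psi$. All scales lie in $[1,n]$, and $\Theta_d<2$. By Lemma \ref{lem:psi},
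\begin{equation}\label{eq:weights}
\min\{T,1\}\frac{(1-\eta)^2\eta^2}{4\Gamma}\le a_1\le\dots\le a_d\le2\eta,\qquad a_j\Theta_j\le\frac{T\eta^2j}{\Gamma}e^{-\eta(j-1)}\quad(j\ge1).
\end{equation}
Let $\theta_j=(\Theta_j-1)/(\Theta_j+1)$ and define positive semidefinite $n\times n$ matrices
\[
(K_j)_{s,t}=a_j\theta_j^{|s-t|},\qquad K=K_0+\dots+K_d,
\]
with $0^0=1$. Every row sum of $K_j$ is at most $a_j\Theta_j$. Hence
\begin{equation}\label{eq:quad}
q^TK_jq\le a_j\Theta_j\|q\|_\infty\|q\|_1\qquad\text{for all }q\in\R^n .
\end{equation}

\subsection{From the Kernel to a Rational Generating Function}\label{sec:blt}

Define $H(y)=\sum_{j=0}^da_j\Theta_j/(1+\Theta_j^2y^2)$ and $\sigma^2=1/H(0)$. Note that $\sigma^2\le V/n$.

\begin{lem}[Spectral factorization]\label{lem:blt}
There is a lower triangular Toeplitz factorization $A=BC$ such that $C\ge0$ and $C^TC\le K$ entrywise. The product $Bz$ can be computed in a stream with $d+1$ buffers. The mechanism \eqref{eq:mm} has $\Err\le V$ if $\Theta_0=1$. Otherwise,
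\begin{equation}\label{eq:J}
\Err\le\Big(n+\frac{\Theta_0}2\Big)\sigma^2+J,\qquad J\coloneqq\frac1{2\pi}\int_0^\infty\Big(\frac1{(1+y^2)H(y)}-\sigma^2\Big)\frac{\dd y}{y^2}.
\end{equation}
\end{lem}
\begin{proof}
If $\Theta_0=1$, then $d=1$ and $K=(a_0+a_1)I$. We take $C=K^{1/2}$, which has error at most $n/a_0=V$. So assume $\Theta_0>1$, in which case $\Theta_0>\Theta_1>\dots>\Theta_d$.

\emph{The factors.} As a function of $y^2$, $H$ has $d+1$ simple poles at $-\Theta_j^{-2}$, all with positive residues. Its $d$ zeros therefore lie at points $-\Xi_j^{-2}$ with $\Theta_{j-1}>\Xi_j>\Theta_j$. Put $\zeta_j=(\Xi_j-1)/(\Xi_j+1)$ and $\zeta_0=1$, so that
\begin{equation}\label{eq:interlace}
1=\zeta_0>\theta_0>\zeta_1>\theta_1>\dots>\zeta_d>\theta_d\ge0 .
\end{equation}
Let $C$ and $B$ be the lower triangular Toeplitz matrices with generating functions
\[
c(x)=\frac1{b_0}\cdot\frac{\prod_{j=1}^d(1-\zeta_jx)}{\prod_{j=0}^d(1-\theta_jx)},\qquad b(x)=\frac1{(1-x)c(x)}=b_0\prod_{j=0}^d\frac{1-\theta_jx}{1-\zeta_jx},
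\]
where $b_0>0$ is chosen so that $c(1)=1/\sigma$. Then $BC=A$. We apply the factors of $b$ in series. Factor $j$ keeps one buffer $s$, initially zero. On input $w$ it outputs $w+(\zeta_j-\theta_j)s$ and then sets $s\gets w+\zeta_js$.

By \eqref{eq:interlace}, each $(1-\zeta_jx)/(1-\theta_{j-1}x)$ has nonnegative coefficients, so $C\ge0$. For $y=\tan(\omega/2)$ and $\theta=(\Theta-1)/(\Theta+1)$ we have $|1-\theta e^{i\omega}|^2=(1-\theta)^2(1+\Theta^2y^2)/(1+y^2)$. Applying this to the product form and to the sum form of $H$ gives
\[
|c(e^{i\omega})|^2=(1+y^2)H(y)=\sum_ja_j\frac{1-\theta_j^2}{|1-\theta_je^{i\omega}|^2}=\sum_{r\in\mathbb Z}\sum_ja_j\theta_j^{|r|}e^{ir\omega}.
\]
Hence $(C^TC)_{s,t}\le\sum_{r\ge0}c_rc_{r+|s-t|}=K_{s,t}$.

\emph{The error.} Partial fractions give $b(x)=b_0\big(1+\sum_j\rho_jx/(1-\zeta_jx)\big)$, where
\[
\rho_j=\frac{\prod_l(\zeta_j-\theta_l)}{\prod_{l\ne j}(\zeta_j-\zeta_l)}>0\qquad\text{and}\qquad\sum_j\rho_j=\sum_j(\zeta_j-\theta_j)\le1
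\]
by \eqref{eq:interlace}. So the coefficients $b_t$ decrease to $1/c(1)=\sigma$ at a geometric rate. Let $h_t=b_t-\sigma\ge0$. Then $1/c(x)=\sigma+(1-x)h(x)$. Differentiating at $1$ gives
\[
h(1)=\sigma\frac{c'(1)}{c(1)}=\sigma\Big(\sum_{j=0}^d\frac{\theta_j}{1-\theta_j}-\sum_{j=1}^d\frac{\zeta_j}{1-\zeta_j}\Big)\le\frac{\sigma\theta_0}{1-\theta_0}\le\frac{\sigma\Theta_0}2 .
\]
For $x=e^{i\omega}$ we have
\[
\frac{|c(x)|^{-2}-\sigma^2}{|1-x|^2}=|h(x)|^2+2\sigma\,\mathrm{Re}\,\frac{h(x)}{1-\bar x}=|h(x)|^2+\sigma\sum_th_t\frac{\sin((t+\frac12)\omega)}{\sin(\omega/2)} .
\]
We average over $\omega$. The left side gives $J$, by the substitution $y=\tan(\omega/2)$. The Dirichlet kernel has mean $1$, so $J=\sum_th_t^2+\sigma h(1)$. Finally,
\[
\Err=\sum_{t<n}b_t^2\le n\sigma^2+2\sigma h(1)+\sum_th_t^2=n\sigma^2+\sigma h(1)+J.\qedhere
\]
\end{proof}

\subsection{Reduction to a Quadratic Variation}\label{sec:reduce}

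Let $\varpi(S)=p^{|S|}(1-p)^{n-|S|}$ be the law of one participation set. Let $G(\tau)\in\R^n$, for $0\le\tau\le d+1$, start at $0$ and evolve during $[j,j+1]$ as a Brownian motion with covariance $K_j$ per unit time. Write $K(\tau)$ for the covariance of $G(\tau)$, so that $K(d+1)=K$. Define the martingale
\begin{equation}\label{eq:M}
M_\tau=\sum_{S\subseteq[n]}\varpi(S)\exp\big(\one_S^TG(\tau)-\tfrac12\one_S^TK(\tau)\one_S\big),\qquad M=M_{d+1}.
\end{equation}

\begin{lem}[Removing adaptivity and dimension]\label{lem:dominate}
If $\E(M-e^\eps)_+\le\delta$ and $\E(1-e^\eps M)_+\le\delta$, then the mechanism of Lemma \ref{lem:blt} is $(\eps,\delta)$-DP under Poisson sampling.
\end{lem}
\begin{proof}
Fix adjacent datasets. The participation sets of the other examples are independent of the set $S$ of the differing example, so we may condition on them. We multiply the output by $B^{-1}$ and subtract the contributions of the other examples, which are determined by earlier outputs. This is a causal bijection, and it is the same for both datasets.

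When the example is zeroed out, the result is $z$. Otherwise, row $t$ is shifted by $\mu_t(S)=\sum_{s\in S}C_{t,s}g_s$, which is a function of the earlier rows. The likelihood ratio is therefore
\[
\mathcal L=\sum_S\varpi(S)\prod_t\exp\big(\langle\mu_t(S),z_t\rangle-\tfrac12\|\mu_t(S)\|^2\big).
\]
Privacy is equivalent to $\E\varphi(\mathcal L)\le\delta$ for $\varphi(l)=(l-e^\eps)_+$ and $\varphi(l)=(1-e^\eps l)_+$. Both are convex.

Let $\bar\mu_t(S)=(C\one_S)_t$. Since $C\ge0$, we have $\langle\mu_t(S),\mu_t(S')\rangle\le\bar\mu_t(S)\bar\mu_t(S')$. For $t=n-1,\dots,0$ in turn, replace factor $t$ by $\exp(\bar\mu_t(S)\bar z_t-\bar\mu_t(S)^2/2)$, where $\bar z_t$ is a fresh scalar standard Gaussian. At that point the later factors no longer depend on $z_t$. Kahane's inequality, conditioned on $z_{<t}$ and $\bar z_{>t}$, shows that the replacement does not decrease $\E\varphi$. The final exponents have covariances $\one_S^TC^TC\one_{S'}\le\one_S^TK\one_{S'}$. One more application of Kahane's inequality gives $\E\varphi(\mathcal L)\le\E\varphi(M)$.
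\end{proof}

Dividing the summands of \eqref{eq:M} by $M_\tau$ gives a posterior distribution on sets $S$. Let $q(\tau)\in[0,1]^n$ be the mean of $\one_S$ under this distribution. By It\^o's formula, $\mathrm dM_\tau=M_\tau\,q(\tau)^T\mathrm dG(\tau)$. So the total quadratic variation of $\log M_\tau$ is
\[
\mathcal V=\sum_{j=0}^d\int_j^{j+1}q(\tau)^TK_j\,q(\tau)\dd\tau .
\]

\begin{lem}[Small quadratic variation implies privacy]\label{lem:qv}
Let $v=\eps^2/(2\Lambda_0)$. If $\Prb[\mathcal V>v]\le3e^{-\Lambda_0}$, then the hypothesis of Lemma \ref{lem:dominate} holds.
\end{lem}
\begin{proof}
Let $M'$ be the final value of $M_\tau$ stopped as soon as the quadratic variation of $\log M_\tau$ would exceed $v$. Then $\E M'=\E M=1$ and $\Prb[M'\ne M]\le3e^{-\Lambda_0}$. Since $M'$ is an exponential martingale, $\E M'^{\,\alpha}\le e^{\alpha(\alpha-1)v/2}$ for $\alpha\notin(0,1)$. Take $\alpha=1+\lambda$ and $\alpha=-\lambda$, with $\lambda=\eps/v$. By Markov's inequality, both $\E(M'-e^\eps)_+$ and $\E(1-e^\eps M')_+$ are at most
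\[
e^{-\lambda\eps+\lambda(\lambda+1)v/2}=e^{\eps/2-\Lambda_0}.
\]
For $X\ge0$ with mean $1$ we have $\E(X-e^\eps)_+=1-\E\min\{X,e^\eps\}$. So replacing $M'$ by $M$ changes either expectation by at most $e^\eps\Prb[M'\ne M]$. The total is at most $4e^{\eps-\Lambda_0}=\delta$.
\end{proof}

\subsection{Bounding the Quadratic Variation}\label{sec:barrier}

\begin{lem}[Maximal inequality]\label{lem:max}
Let $Y(\tau)\in\R^n$ be a continuous centered Gaussian martingale on a bounded time interval, all of whose coordinates have variance $v(\tau)\le v$. Suppose that at the final time $\E(Y_s-Y_t)^2\le\varrho^2|s-t|/\Theta$, where $1\le\Theta\le n$. Then, for $\lambda\ge1$ and $W>0$,
\[
\Prb\Big[\sup_\tau\max_te^{Y_t(\tau)-v(\tau)/2}>W\Big]\le\frac{2n}\Theta\,e^{\lambda\varrho+\lambda(\lambda-1)v/2}\,W^{-\lambda}.
\]
\end{lem}
\begin{proof}
Cover $[n]$ by at most $2n/\Theta$ intervals of length $\Theta$. On each interval, comparison with Brownian motion gives $\E\max_tY_t\le\varrho$ at the final time. So the submartingale $\max_te^{\lambda(Y_t(\tau)-v(\tau)/2)}$ has final expectation at most $e^{\lambda\varrho+\lambda(\lambda-1)v/2}$. Doob's inequality and a union bound finish the proof.
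\end{proof}

\begin{prop}\label{prop:privacy}
We have $\Prb[\mathcal V>\eps^2/(2\Lambda_0)]\le3e^{-\Lambda_0}$.
\end{prop}
\begin{proof}
Factor $\exp(G_t(\tau)-K(\tau)_{t,t}/2)=w^0_t(\tau)\,w_t(\tau)$, where $w^0$ collects the increments from level $0$ and $w$ collects those from levels $1,\dots,d$. All entries of $K(\tau)$ are nonnegative. So adding $t$ to a set $S$ multiplies its summand in \eqref{eq:M} by at most $\frac p{1-p}w^0_tw_t$. It follows that
\begin{equation}\label{eq:post}
q_t\le\frac{p\,w^0_tw_t}{1-p+p\,w^0_tw_t}\le p\max\{1,w^0_tw_t\},
\end{equation}
which is trivially true for $p=1$ as well. We define three good events, each failing with probability at most $e^{-\Lambda_0}$. We use that level $j$ contributes $2a_j(1-\theta_j^{|s-t|})\le4a_j|s-t|/\Theta_j$ to $\E(G_s-G_t)^2$.

\paragraph{The top level is flat:} The first event is that $w^0_t(\tau)\le1+\eta$ for all $t,\tau$. Apply Lemma \ref{lem:max} with $\Theta=\Theta_0$, $v=a_0$, $\varrho=2\sqrt{a_0}$ and $\lambda=\frac4\eta(\Lambda_0+\log(2\sqrt\kappa))$. We have $n/\Theta_0\le\sqrt\kappa$ and $a_0\le\kappa^{-3/2}/\Lambda_0$. So $\varrho+\lambda a_0/2\le\eta/4$ if $\kappa_0$ is large. Since $\log(1+\eta)\ge\eta/2$, the failure probability is at most $2\sqrt\kappa\,e^{-\lambda\eta/4}=e^{-\Lambda_0}$.

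\paragraph{The other levels stay below a barrier:} The second event is that, for all $j\ge1$, $\tau\le j+1$ and $t$,
\[
w_t(\tau)\le W_j\coloneqq2j^2e^{3+(1-\eta^2)\eta j}.
\]
Fix $j$. Write $u=\eta j$, $\gamma=1-\eta$, $s=\sqrt{\Gamma+u}$ and $r=s-\sqrt\Gamma$, so that $2rs=u+r^2$ and $r^2\le u$. Apply Lemma \ref{lem:max} to $G(\tau)-G(1)$ on $[1,j+1]$, with $\Theta=\Theta_j$, $v=\gamma^2\Psi(u)=2\gamma^2r^2$ and $\lambda=s/(\gamma r)\ge1$. By \eqref{eq:weights} we may take $\varrho=3$, because $8\eta/(1-e^{-\eta})\le9$. Also $2n/\Theta_j\le2R\kappa^2e^u=e^{s^2-\Lambda_0}$. Now
\[
s^2+\frac{\lambda(\lambda-1)v}2=2s^2-\gamma rs=\lambda(2\gamma rs-\gamma^2r^2)=\lambda\big(\gamma u+\gamma(1-\gamma)r^2\big)\le\lambda(1-\eta^2)u .
\]
So level $j$ fails with probability at most $e^{-\Lambda_0}(2j^2)^{-\lambda}$. These bounds sum to at most $e^{-\Lambda_0}$.

By \eqref{eq:weights} and the choice of $R$, the barriers satisfy
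\begin{equation}\label{eq:D}
D\coloneqq\frac1n\sum_{j=1}^da_j\Theta_jW_j\le\frac T{n\Gamma}\cdot\frac{\eta R}8=\frac\eta{8\kappa^2\Gamma}\le\frac\eta{3V}.
\end{equation}

\paragraph{The total mass stays bounded:} The average $\bar w=\frac1n\sum_tw_t$ is a martingale started at $1$. Stop it when it reaches $2$ or when the barrier is crossed. The third event is that the stopped process does not reach $2$. By \eqref{eq:quad}, its quadratic variation grows during level $j$ at rate $n^{-2}w^TK_jw\le2a_j\Theta_jW_j/n$. The total is at most $2D$. So the failure probability is at most $e^{-1/(4D)}\le e^{-\Lambda_0}$.

\paragraph{Conclusion:} Suppose all three events hold. By \eqref{eq:post}, during level $0$ we have $q_t\le(1+\eta)p$ for all $t$. During level $j\ge1$ we have $\|q\|_\infty\le(1+\eta)pW_j$ and $\|q\|_1\le(1+\eta)pn(1+\bar w)\le3(1+\eta)k$. By \eqref{eq:quad} and \eqref{eq:D},
\[
\mathcal V\le(1+\eta)^2k^2\Big(\frac{a_0\Theta_0}n+3D\Big)\le\frac{(1+\eta)^3k^2}V\le\frac{\eps^2}{2\Lambda_0}.\qedhere
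\]
\end{proof}

\subsection{Putting Everything Together}\label{sec:error}

\begin{thm}[Upper bound]\label{thm:upper}
Let $n\ge3$, $k\in[1,n]$, $\eps>0$ and $\delta\in(0,1)$, and put $\Lambda_0=\log(4e^\eps/\delta)$. There is a lower triangular Toeplitz factorization $A=BC$ with the following properties, for all $m$ and $N$.
\begin{itemize}
\item \textbf{Privacy:} The mechanism \eqref{eq:mm} is $(\eps,\delta)$-DP under Poisson sampling, for adaptive gradients.
\item \textbf{Near-Optimality:} $\Err\le(1+O(\eta))\,\Phi(\Lambda_0)+O_\eta(\Lambda_0)$.
\item \textbf{Efficiency:} The noise is generated with at most $2+\eta^{-1}\log n$ buffers in $\R^m$, using $O(1)$ vector operations per buffer and step.
\end{itemize}
\end{thm}

For fixed $\eps$, $n\to\infty$ and $\delta\to0$, we have $\Lambda_0\sim\Lambda=o(\Phi(\Lambda))$. So this gives the achievability and efficiency parts of Theorem \ref{thm:main}, the former by letting $\eta\to0$ slowly.

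\begin{proof}
Privacy follows from Lemmas \ref{lem:dominate} and \ref{lem:qv} and Proposition \ref{prop:privacy}. Efficiency follows from Lemma \ref{lem:blt}. For the error, note first that
\begin{equation}\label{eq:V}
V\le(1+\eta)^3\,2k^2\Lambda_0/\eps^2+3\kappa_0^2\Lambda_0 .
\end{equation}
This settles the case $\Theta_0=1$. So assume $n>\sqrt\kappa$ and $\Theta_0=n/\sqrt\kappa$. Call a quantity \emph{negligible} if it is $O_\eta(\kappa^{3/2}\Gamma)$, with a constant that does not depend on $\kappa_0$. Since $\Gamma/\Lambda_0\le1+\log(2R\kappa^2)$, each of the finitely many negligible quantities below is at most $\eta V$ once $\kappa_0$ is large.

In \eqref{eq:J}, $n\sigma^2\le V$, and $\Theta_0\sigma^2\le V/\sqrt\kappa$ is negligible. We bound the integral defining $J$ on four ranges that cover $(0,\infty)$.

\emph{Range $y\le1/\Theta_0$.} Here $H(y)\ge H(0)/(1+\Theta_0^2y^2)$, so the integrand is at most $\sigma^2\Theta_0^2$. The integral is at most $\sigma^2\Theta_0$, which is negligible.

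\emph{Range $1/\Theta_0\le y\le1/(\eta\Theta_1)$.} Keeping levels $0$ and $1$ gives $y^2H(y)\ge\alpha+\beta y^2$, where
\[
\alpha=\frac{a_0}{2\Theta_0}=\frac\kappa{2Vn},\qquad\beta=\frac{\eta^2a_1\Theta_1}2=\Omega_\eta\Big(\frac n{\kappa^2\Gamma}\Big).
\]
The integral is at most $\pi/(2\sqrt{\alpha\beta})=O_\eta(\sqrt{V\kappa\Gamma})$, which is negligible.

\emph{Range $y\ge\eta$.} Here $(1+y^2)H(y)\ge a_d/\Theta_d\ge a_1/2$. The integral is at most $2/(\eta a_1)=O_\eta(\Gamma\max\{1,\kappa^2/n\})$, which is negligible because $n>\sqrt\kappa$.

\emph{Range $1/(\eta\Theta_1)\le y\le\eta$.} If this range is nonempty, then $T>1$. For $1\le j\le d$ let
\[
\phi_j(y)=\frac{\Theta_jy}{1+\Theta_j^2y^2}=\frac1{2\cosh\log(\Theta_jy)},\qquad\text{so that}\qquad\int_0^\infty\phi_j(y)\frac{\dd y}y=\frac\pi2 .
\]
The points $\log(\Theta_jy)$ form a grid of step $\eta$, running from at least $\log(1/\eta)$ down to at most $\eta+\log\eta$. The function $1/(2\cosh s)$ is unimodal, with integral $\pi/2$ and maximum $1/2$. So its Riemann sum over the infinite grid is at least $\pi/2-\eta/2$. Since $1/(2\cosh s)\le e^{-|s|}$, the two omitted tails contribute at most $\eta$ and $\eta e^\eta$. Hence $\eta\sum_j\phi_j\ge(1-2\eta)\pi/2$. By Cauchy--Schwarz,
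\[
\frac1{y^2H(y)}\le\frac1{y\sum_ja_j\phi_j}\le\frac{\sum_j\phi_j/a_j}{y\,(\sum_j\phi_j)^2}\le\frac{4\eta^2}{(1-2\eta)^2\pi^2}\sum_{j=1}^d\frac{\phi_j(y)}{a_j\,y}.
\]
So this range contributes at most $(1-2\eta)^{-2}\pi^{-2}\sum_{j=1}^d\eta^2/a_j$ to $J$.

Let $L=\log n$. We bound the terms $j\le2$ by \eqref{eq:weights}, and the others using $a_j\ge(1-\eta)^2\eta\,\psi(\eta j-\eta)$. With Lemma \ref{lem:psi}(c) this gives
\[
(1-\eta)^2\sum_{j=1}^d\frac{\eta^2}{a_j}\le8\Gamma+\int_\eta^L\frac{\dd u}{\psi(u)}\le\frac L2+\Gamma\log L+\sqrt{\Gamma L}+O_\eta(\Gamma).
\]
Now $\sqrt{\Gamma L}\le\eta L+\Gamma/\eta$. Also $\log L\le\sqrt L$, so $(\Gamma-\Lambda_0)\log L\le\eta L+\log^2(2R\kappa^2)/\eta$. The right side of the display is therefore at most $(\frac12+2\eta)L+\Lambda_0\log L$ plus a negligible quantity. Altogether,
\[
\Err\le(1+O(\eta))\Big(V+\frac{\Lambda_0\log L}{\pi^2}+\frac L{2\pi^2}\Big),
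\]
and \eqref{eq:V} completes the proof.
\end{proof}

\section{Lower Bound on Optimal Performance}\label{sec:lower}

In this section a mechanism is any randomized map $\mech:\R^{n\times m}\to\R^{n\times m}$. It may depend on $N$ and on the sampling scheme, but not on the sampled batches.\footnote{The supremum over all $x$ in \eqref{eq:err} is no restriction. Inputs that cannot arise as batch sums can be answered exactly without affecting privacy.}

\begin{thm}[Lower bound]\label{thm:lower}
For each $\eta$ there is a constant $\nu$ with the following property. Let $k\in[1,n]$ and
\[
n\ge\nu,\qquad0<\eps\le1/\eta,\qquad0<\delta\le\min\{\eps,\tfrac12\}^\nu,\qquad m\ge\nu\log(n/\delta),\qquad N\ge(\nu nm\Lambda/\eps)^9 .
\]
If $\mech$ is $(\eps,\delta)$-DP under an admissible sampling scheme, even just for non-adaptive gradients, then $\Err(\mech)\ge(1-O(\eta))\,\Phi(\Lambda)$.
\end{thm}

We assume these hypotheses throughout the section, with $\nu$ sufficiently large. We fix one example, the \emph{target}, and write $S$ for its participation set.

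\subsection{Reduction to Additive Noise}

\begin{lem}\label{lem:additive}
There is a random $Z\in\R^{n\times m}$ that has a density, is independent of $S$, and satisfies $\E\|Z_t\|^2\le m(\Err(\mech)+2)$ for all $t$. For every unit vector $v\in\R^m$ and every event $E$,
\begin{equation}\label{eq:add}
\Prb[Z+A\one_Sv^T\in E]\le e^{\eps_1}\Prb[Z\in E]+\delta_1,\qquad\eps_1=(1+\eta)\eps,\quad\delta_1=\delta^{1-\eta}.
\end{equation}
\end{lem}
\begin{proof}
We use the other examples to give the input a very flat prior. Set
\[
\eps'=\eta\eps/4,\qquad r=2(nm+\Lambda),\qquad b=4n\sqrt m/\eps',\qquad\gamma=\eps'/(10nrb).
\]
Since $p\ge1/n$, the bound on $N$ ensures that $pN\ge rb$ and $\gamma pN\ge1+\sqrt{N\log(2n/\delta)}$.

Let $\xi,\zeta\in\R^{n\times m}$ have independent Laplace entries with scales $b$ and $1$ respectively. Then $\Prb[\|\xi\|_1>rb]\le2^{nm}e^{-r/2}\le\delta$. Let $\beta$ be the diagonal matrix whose entry $\beta_t$ is the number of non-target examples in $\mathcal B_t$, divided by $pN$. By admissibility, $\max_t|\beta_t-1|\le\gamma$ except with probability $\delta$.

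At step $t$, give each non-target example the gradient $\xi_t/(pN)$. Give the target the gradient $\alpha v$, where $\alpha\in\{0,1\}$. The batch sums are $X^\alpha=\beta\xi+\alpha\one_Sv^T$. Write $\mathcal N(x)=\mech(x)-Ax$ and define
\begin{align*}
O_\alpha&=\mech(X^\alpha)-A\xi+\zeta=\mathcal N(X^\alpha)+\alpha A\one_Sv^T+A(\beta-I)\xi+\zeta,\\
O'_\alpha&=\mathcal N(X^\alpha)+\alpha A\one_Sv^T+\zeta,\\
O''_\alpha&=\mathcal N(\xi)+\alpha A\one_Sv^T+\zeta .
\end{align*}
Call two random variables $(a,a')$-close if their laws satisfy the $(a,a')$-DP inequality in both directions.

If $\|\xi\|_1\le rb$, then all gradients have norm at most $1$ and the two datasets are adjacent. So $O_0$ and $O_1$ are $(\eps,2\delta)$-close.

Except with probability $2\delta$, we have $\|A(\beta-I)\xi\|_1\le n\gamma rb\le\eps'$. Such a shift changes the density of $\zeta$ by a factor of at most $e^{\eps'}$. So $O_\alpha$ and $O'_\alpha$ are $(\eps',2\delta)$-close.

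Finally, condition on batches with $\max_t|\beta_t-1|\le\gamma$. Each of $X^\alpha$ and $\xi$ lies in $\{x:\|x\|_1\le2rb\}$ except with probability $\delta$. On this set, their log densities differ by at most
\[
2\gamma nm+\frac{2\gamma\|x\|_1+2n\sqrt m}b\le5\gamma r+\frac{\eps'}2\le\eps'.
\]
So $O'_\alpha$ and $O''_\alpha$ are $(\eps',2\delta)$-close.

Chaining these five relations shows that $O''_1$ and $O''_0$ are $(\eps_1,10e^{\eps_1}\delta)$-close, and $10e^{\eps_1}\delta\le\delta_1$ for large $\nu$. We take $Z=\mathcal N(\xi)+\zeta$.
\end{proof}

\subsection{Testing in a Random Direction}

From now on $v$ is a uniformly random unit vector, independent of $Z$ and $S$. Averaging \eqref{eq:add} over $v$ shows that it also holds for tests that depend on $v$. Say that a vector $w$ \emph{exceeds} $x\ge0$ if $\langle w,v\rangle>x\|w_\perp\|$, where $w_\perp$ is the component of $w$ orthogonal to $v$.

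For fixed $w\ne0$, the ratio $\langle w,v\rangle/\|w_\perp\|$ has density $\chi_m(1+x^2)^{-m/2}$, with $\chi_m=\Theta(\sqrt m)$. Let $F(x)$ be its upper tail. Then $w$ exceeds $x$ with probability $F(x)$. Since $\|w_\perp\|\le\|w\|$, for every $f\ge0$,
\begin{equation}\label{eq:exceed}
\Prb_v[w+fv\text{ exceeds }x]\ge F(x-f/\|w\|).
\end{equation}
For the rest of the section, let
\[
m'=(1-2\eta)m,\qquad x_0=\sqrt{2(1-\eta)\log(1/\delta_1)/m},\qquad\Gamma=m'x_0^2/2=(1-O(\eta))\Lambda,
\]
and let $\Psi,\psi$ be as in Lemma \ref{lem:psi} with this $\Gamma$. Note that $x_0^2\le\eta$.

\begin{lem}\label{lem:tail}
For $0\le y\le x\le\sqrt\eta$ we have $F(x)\le F(y)\,e^{-m'(x^2-y^2)/2}$. Moreover, $\delta_1\le\min\{\eta\eps_1,\eta^4/4\}\,F(x_0)$.
\end{lem}
\begin{proof}
A change of variables gives
\[
F(x)=\frac{\chi_m}2\int_{\log(1+x^2)}^\infty e^{-(m/2-1)s}(e^s-1)^{-1/2}\dd s .
\]
The last factor is decreasing, so $F(x)/F(y)\le\big(\frac{1+y^2}{1+x^2}\big)^{m/2-1}$. The first claim follows from $\log\frac{1+x^2}{1+y^2}\ge\frac{x^2-y^2}{1+\eta}$ and $m\ge2/\eta$.

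Integrating the density over $[x_0,x_0+m^{-1/2}]$ gives $F(x_0)=\Omega(e^{-(x_0\sqrt m+1)^2/2})$. For large $\nu$ this is at least $\delta_1^{1-\eta/2}$, and also $\delta_1^{\eta/2}\le\min\{\eta\eps_1,\eta^4/4\}$.
\end{proof}

Let $\mathcal I$ consist of the last $n'=\lceil\eta n\rceil$ steps, and let $\bar Z$ be the average of $Z_t$ over $\mathcal I$. Put $Z^\circ_t=Z_t-\bar Z$ for $t\in\mathcal I$, and $Z^\circ_t=0$ for all other integers $t$. Then
\begin{equation}\label{eq:split}
\Err(\mech)+2\ge\frac1{mn'}\sum_{t\in\mathcal I}\E\|Z_t\|^2=\frac1m\E\|\bar Z\|^2+\frac1{mn'}\sum_t\E\|Z^\circ_t\|^2 .
\end{equation}
We bound the two terms separately.

\subsection{The Cost of the Total}

\begin{prop}\label{prop:coarse}
We have $\frac1m\E\|\bar Z\|^2\ge(1-O(\eta))\,2k^2\Lambda/\eps^2$.
\end{prop}
\begin{proof}
Let $f$ be the average of $(A\one_S)_t$ over $\mathcal I$. Then $0\le f\le|S|$ and $(1-\eta)k\le\E f\le k$. Let $\Delta=\min\{f/\|\bar Z\|,\eta x_0\}$. Apply \eqref{eq:add} to the event that the average of the rows in $\mathcal I$ exceeds $x_0$. By \eqref{eq:exceed} and Lemma \ref{lem:tail},
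\[
F(x_0)\,\E e^{(1-\eta)m'x_0\Delta}\le\E F(x_0-\Delta)\le e^{\eps_1}F(x_0)+\delta_1\le e^{(1+\eta)\eps_1}F(x_0).
\]
By Jensen's inequality,
\begin{equation}\label{eq:Delta}
\E\Delta\le\frac{(1+\eta)\eps_1}{(1-\eta)m'x_0}.
\end{equation}
Markov's inequality gives $\Prb[\Delta=\eta x_0]\le\eps_1/(\eta\Gamma)\le\eta^2/2$. Since $\E f^2\le2k^2$, this event contributes at most $\eta k$ to $\E f$. Outside this event $f=\Delta\|\bar Z\|$, and so $f=\Delta^{2/3}(f\|\bar Z\|^2)^{1/3}$. By H\"older's inequality and the independence of $f$ and $\bar Z$,
\[
(1-2\eta)k\le(\E\Delta)^{2/3}\big(k\,\E\|\bar Z\|^2\big)^{1/3}.
\]
Substituting \eqref{eq:Delta} and $(m'x_0)^2=2m'\Gamma$ gives the claim.
\end{proof}

\subsection{The Cost of the Finer Scales}

We first divide the energy of $Z^\circ$ among time scales. For an integer $l\ge1$, define the Haar filter
\[
(\mathcal H_lY)_t=\frac1l\sum_{j=0}^{l-1}(Y_{t+j}-Y_{t+j-l}).
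\]
It maps constants to zero. It maps a unit step at time $s$ to the nonnegative sequence $(1-|s-t|/l)_+$.

\begin{lem}[Energy by scale]\label{lem:energy}
There are numbers $\mathcal E_l\ge0$ with $\sum_l\mathcal E_l\le\frac1{mn'}\sum_t\E\|Z^\circ_t\|^2$ such that every finite combination $\mathcal T=\sum_l\alpha_l\mathcal H_l/l$ satisfies
\[
\sum_t\E\|(\mathcal TZ^\circ)_t\|^2\le\pi^2mn'\sum_l\alpha_l^2\mathcal E_l .
\]
\end{lem}
\begin{proof}
For $\omega\in(0,2\pi)$, the Fourier multiplier of $\mathcal H_l/l$ is $2(\cos l\omega-1)/(l^2(e^{i\omega}-1))$. Its phase does not depend on $l$, and its modulus is $\phi_l(\omega)=(1-\cos l\omega)/(l^2\sin(\omega/2))$. With $y=\omega/2$, the classical Fourier series $\sum_{l\ge1}(1-\cos l\omega)/l^2=y(\pi-y)$ and the inequality $\sin y\ge y(\pi-y)/\pi$ give $\sum_l\phi_l(\omega)\le\pi$. Let $\widehat Z(\omega)=\sum_tZ^\circ_te^{-i\omega t}$ and define
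\[
\mathcal E_l=\frac1{2\pi^2mn'}\int_0^{2\pi}\phi_l(\omega)\,\E\|\widehat Z(\omega)\|^2\dd\omega .
\]
Both claims follow from Parseval's identity. The second also uses $(\sum_l\alpha_l\phi_l)^2\le\pi\sum_l\alpha_l^2\phi_l$.
\end{proof}

Let $l_*=\lfloor\eta n'\rfloor$ and $U=\log l_*$, and put $u_l=\log(l_*/l)$ for $1\le l\le l_*$. Let $\Upsilon=2/\eta+\log(16/\eta^5)$ and $u_{\min}=\Upsilon/\eta$.

\begin{lem}[One attack for each resolution]\label{lem:scan}
For every $u\in[u_{\min},U]$,
\[
\pi^2\sum_{l\le l_*:\ u_l\le u}\psi(u_l)^2\,\mathcal E_l\ge(1-O(\eta))\,\Psi(u).
\]
\end{lem}
\begin{proof}
Let $\ell=\lceil l_*e^{-u}\rceil$. Then $u_l\le u$ exactly when $l\ge\ell$, and $u_\ell\ge u-1$. Define $\mathcal T=\sum_{l=\ell}^{l_*}\psi(u_l)\mathcal H_l/l$. Let $\mathcal I'=\{t:[t-l_*,t+l_*]\subseteq\mathcal I\}$, where intervals consist of integers. Then $|\mathcal I'|\ge(1-2\eta)n'$, and $(\mathcal TZ)_t=(\mathcal TZ^\circ)_t$ for $t\in\mathcal I'$.

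\emph{The signal.} Suppose that $t\in\mathcal I'$ and $S$ meets $[t,t+\ell)$. Every element of $S$ contributes nonnegatively to $(\mathcal TA\one_S)_t$, so
\[
(\mathcal TA\one_S)_t\ge\sum_{l=\ell}^{l_*}\frac{\psi(u_l)}l\Big(1-\frac{\ell-1}l\Big)\ge\Psi(u_\ell)-\psi(u)\ge\Psi(u)-2\psi(u)\ge(1-\eta)\Psi(u)\eqqcolon f .
\]
The second inequality compares the sum of the decreasing terms $\psi(u_l)/l$ with an integral, and uses $(\ell-1)\sum_{l\ge\ell}l^{-2}\le1$. The last uses Lemma \ref{lem:psi}(a) and $u\ge4/\eta$.

\emph{The test.} Let $x=\sqrt{2(\Gamma+u+\Upsilon)/m'}$ and $\rho=x-x_0$. Then $m'\rho^2=\Psi(u+\Upsilon)$, and $x^2\le\eta$ by the assumption on $m$. Let $\mathcal G$ be the intersection of $\mathcal I'$ with an independent, uniformly random residue class modulo $\ell$. Its size is at most $2n'/\ell\le4e^u/\eta$. On input $Y$, the test accepts if $(\mathcal TY)_t$ exceeds $x$ for some $t\in\mathcal G$.

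By Lemma \ref{lem:tail} and a union bound, the test accepts $Y=Z$ with probability at most $(4/\eta)e^{-\Upsilon}F(x_0)$.

Now take $Y=Z+A\one_Sv^T$. Call $t\in\mathcal I'$ \emph{quiet} if $\|(\mathcal TZ)_t\|\le f/\rho$, and let $\mathcal Q$ be the set of quiet times. Let
\[
X=\sum_{t\in\mathcal G\cap\mathcal Q}|S\cap[t,t+\ell)|\le|S| .
\]
Condition on $(Z,S,\mathcal G)$. If $X>0$, then by \eqref{eq:exceed} the test accepts with probability at least $F(x-\rho)=F(x_0)$. Since $\eps_1\le2/\eta$, \eqref{eq:add} and Lemma \ref{lem:tail} give
\[
\Prb[X>0]\le\frac4\eta e^{\eps_1-\Upsilon}+\frac{\delta_1}{F(x_0)}\le\frac{\eta^4}2 .
\]

\emph{Few times are quiet.} By independence, $\E X=p\,\E|\mathcal Q|$. Also $\E X^2\le2k^2$. Hence
\[
\Prb[X>0]\ge\frac{(\E X)^2}{\E X^2}\ge\frac{(\E|\mathcal Q|)^2}{2n^2},
\]
and so $\E|\mathcal Q|\le\eta^2n\le\eta n'$. Summing over the times in $\mathcal I'$ that are not quiet gives
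\[
\sum_t\E\|(\mathcal TZ^\circ)_t\|^2\ge(1-3\eta)n'\frac{f^2}{\rho^2}\ge(1-O(\eta))\,mn'\frac{\Psi(u)^2}{\Psi(u+\Upsilon)} .
\]
By Lemma \ref{lem:psi}(b), $\Psi(u+\Upsilon)\le(1+\eta)^2\Psi(u)$. Lemma \ref{lem:energy} completes the proof.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Since $\psi$ is increasing, there is a positive measure $\lambda$ on $[u_{\min},U]$, with an atom at $U$, such that $\lambda([u,U])=\psi(u)^{-2}$ for all $u$ in this interval. We integrate Lemma \ref{lem:scan} against $\lambda$. On the left, the coefficient of $\pi^2\mathcal E_l$ is $\psi(u_l)^2/\psi(\max\{u_l,u_{\min}\})^2\le1$. On the right, Fubini's theorem and Lemma \ref{lem:psi}(c) give
\[
\int\Psi\dd\lambda\ge\int_{u_{\min}}^U\psi(s)\,\lambda([s,U])\dd s=\int_{u_{\min}}^U\frac{\dd s}{\psi(s)}\ge\frac{U-u_{\min}}2+\Gamma\log\frac U{u_{\min}} .
\]
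We have $U\ge\log n-O_\eta(1)$, $u_{\min}=O_\eta(1)$ and $n\ge\nu$. So by Lemma \ref{lem:energy},
\[
\frac1{mn'}\sum_t\E\|Z^\circ_t\|^2\ge\sum_l\mathcal E_l\ge\frac{1-O(\eta)}{\pi^2}\Big(\frac{\log n}2+\Lambda\log\log n\Big).
\]
Substituting this and Proposition \ref{prop:coarse} into \eqref{eq:split} gives $\Err(\mech)+2\ge(1-O(\eta))\Phi(\Lambda)$. Finally, $2\le\eta\Phi(\Lambda)$ because $n\ge\nu$.
\end{proof}

Since $\eta$ is arbitrary, this proves the optimality part of Theorem \ref{thm:main}.

\section{Conjecture}

Theorem \ref{thm:main} shows that no admissible scheme improves on Poisson sampling to leading order. Our upper bound uses the independence across steps only in \eqref{eq:post}. We expect the same error to be attainable with a scheme that is easier to implement.

\begin{conjecture}
The achievability part of Theorem \ref{thm:main} also holds when $k$ divides $n$ and each example is assigned to one uniformly random step of each epoch, independently across examples and epochs.
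\end{conjecture}

It also remains open whether a mechanism that sees the individual gradients, or one that works in constant dimension, can improve on \eqref{eq:Phi}.

\end{document}
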